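\documentclass[10pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{On the stability of bicoalescent flames of the Michelson-Sivashinsky equation in a channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Michelson-Sivashinsky equation with Neumann boundary conditions and a parameter $\nu$ satisfying $2n-1<1/\nu<2n+1$. We show that each of the $n+1$ ways of distributing $n$ pairs of poles between the two walls is realized by exactly one steady flame, and that all these flames are nonlinearly and exponentially stable, with an explicit rate. Those with poles on both walls become unstable when periodic perturbations are allowed. This proves the multistability found numerically by Denet in 2006. For $n$ odd and $1/\nu$ close to $2n+1$ we obtain a further stable flame, which is slower than the others.
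\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
The subject of this paper is the Michelson-Sivashinsky equation
\begin{equation}\label{eq:MS}
\partial_t\varphi=F(\varphi),\qquad
F(\varphi):=\nu\big(\partial_x^2\varphi+(\partial_x\varphi)^2\big)+|D|\varphi ,
\end{equation}
for a real valued function $\varphi(t,x)$, $x\in\T:=\R/2\pi\Z$. Here $0<\nu<1$, $D=-i\partial_x$, and $|D|$ multiplies the $k$th Fourier coefficient by $|k|$. The function $\Phi=-2\nu\varphi$ solves the equation in its customary form, $\Phi_t+\frac12\Phi_x^2=\nu\Phi_{xx}+|D|\Phi$. It was derived by Sivashinsky \cite{Siv} for a premixed flame subject to the Darrieus-Landau instability, and $1/\nu$ is proportional to the width of the flame. Flames in the {\em channel} $0\le x\le\pi$ with adiabatic walls satisfy Neumann boundary conditions and correspond to the even solutions of \eqref{eq:MS}.

A {\em steady flame} with speed $V$ is a smooth function $\psi$ of mean zero such that $F(\psi)=V$. It gives rise to the solution $\psi+Vt$. By the work of Lee and Chen \cite{LC} and of Thual, Frisch, and H\'enon \cite{TFH}, equation \eqref{eq:MS} preserves, up to additive constants, the family of functions
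\begin{equation}\label{eq:psi_w}
\psi_w(x):=\sum_{j=1}^N\log\big|1-w_je^{ix}\big|^2,\qquad |w_j|<1 .
\end{equation}
Each $w_j\ne0$ contributes a conjugate pair of complex poles to $\partial_x\psi_w$. The pair has real part $0$ if $w_j>0$, and real part $\pi$ if $w_j<0$. For integers $l,m\ge0$ and $N=l+m$, set
\[
\CC_{l,m}:=\big\{w\in\R^N\,\big|\,1>w_1>\dots>w_l>0>w_{l+1}>\dots>w_N>-1\big\}.
\]
A steady flame $\psi_w$ with $w\in\CC_{l,m}$ will be called a {\em wall flame of type} $(l,m)$. The flat front $\psi=0$ has type $(0,0)$. The other wall flames are known as {\em bicoalescent} if $l,m\ge1$, and as {\em monocoalescent} otherwise. Throughout the introduction we assume that
\begin{equation}\label{eq:n}
2n-1<1/\nu<2n+1,\qquad n\in\Z,\ n\ge1 .
\end{equation}

For periodic boundary conditions, Vaynblat and Matalon \cite{VM} showed that among the monocoalescent flames, the one with $n$ pairs of poles is the only linearly stable one. Bicoalescent flames were introduced by Guidi and Marchetti \cite{GM}. Denet \cite{Den1} found numerically that in the channel the flames of {\em all} the types $(l,n-l)$ are stable, although the bicoalescent ones are unstable on $\T$. In \cite{Den2} he points out that this stability rests on simulations only, and Joulin and Denet \cite{JD} note that no analysis comparable to \cite{VM} is available for the channel. We are not aware of a later proof, and our purpose is to give one for all $n$.

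We say that a steady flame $\psi$ with speed $V$ is {\em exponentially stable in the channel with rate} $\beta>0$ if there are $\delta,C>0$ with the following property. For every even $\varphi_0$ with $\|\varphi_0-\psi\|_{1}<\delta$, the solution of \eqref{eq:MS} with initial data $\varphi_0$ exists for all $t\ge0$, and for some $c\in\R$,
\begin{equation}\label{eq:stable}
|c|+e^{\beta t}\|\varphi(t)-\psi-Vt-c\|_1\le C\|\varphi_0-\psi\|_1,\qquad\forall\,t\ge0 .
\end{equation}
Here $\|\cdot\|_1$ is the norm of $H^1(\T)$. The {\em basin} of $\psi$ is the set of even data in $H^1(\T)$ whose solution, after subtraction of its mean, converges to $\psi$.

\begin{Th}\label{th:main}
Assume \eqref{eq:n} and let $0\le l\le n$. Then there is exactly one wall flame of type $(l,n-l)$. It has speed $n(1-\nu n)$ and is exponentially stable in the channel with any rate
\[
0<\beta<\beta_0:=\min\big\{1-(2n-1)\nu,\ (2n+1)\nu-1\big\}.
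\]
Its basin is open and contains $\psi_w$ for every $w\in\CC_{l,n-l}$.
\end{Th}

In particular, the number of stable flames grows at least linearly with the width of the channel.

Our second result shows that stability is lost if one removes poles, or if one removes the walls. We call $\psi$ {\em unstable on} $\T$ if, for some $\varepsilon>0$, there are data arbitrarily close to $\psi$ in $H^1(\T)$ whose solutions leave the $\varepsilon$-neighborhood of $\{\psi(\cdot+\theta)+c\,|\,\theta,c\in\R\}$. If these data can be chosen even, $\psi$ is {\em unstable in the channel}.

\begin{Th}\label{th:unstable}
Assume \eqref{eq:n}.
\begin{itemize}
\item[(i)] For any $l,m\ge0$ with $N:=l+m<n$ there is exactly one wall flame of type $(l,m)$, and it is unstable in the channel. The linearization at this flame has exactly $\lceil1/\nu\rceil-2N-1$ positive eigenvalues on even functions, counted with algebraic multiplicity. Modulo additive constants, the flame is joined by even heteroclinic solutions to the wall flames of types $(l+1,m)$ and $(l,m+1)$.
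\item[(ii)] Every bicoalescent wall flame is unstable on $\T$.
\end{itemize}
\end{Th}

\noindent{\bf Addendum to Theorem \ref{th:main}.}
{\em
\begin{itemize}
\item[(a)] Under assumption \eqref{eq:n}, every wall flame satisfies $l+m\le n+1$, and equality is possible only if $1/\nu>2n$.
\item[(b)] For any odd $n$ there is $\varepsilon_n>0$ so that for $2n+1-\varepsilon_n<1/\nu<2n+1$ there exists a wall flame of type $(\frac{n+1}2,\frac{n+1}2)$ which is exponentially stable in the channel. Its speed is strictly smaller than $n(1-\nu n)$.
\end{itemize}
}

\begin{Rem}
The perturbations in Theorem \ref{th:main} are arbitrary small even functions in $H^1(\T)$. They need not have a pole decomposition. The main content of the theorem is the case $1\le l\le n-1$. For $l\in\{0,n\}$, existence and uniqueness go back to \cite{TFH} and the linear analysis to \cite{VM}.
\end{Rem}

\begin{Rem}
We do not claim to have found all stable flames in the channel. Steady flames with poles away from the walls exist (cf.\ \cite{Den1}) and are not studied here, and we do not classify the wall flames with $l+m=n+1$.
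\end{Rem}

\noindent{\em Ideas of the proof of Theorem \ref{th:main}.}
Poles on the walls move by the gradient flow of a logarithmic energy. For a single wall this energy is convex in the heights $-\log|w_j|$ of the poles, which is the argument of \cite{TFH}. That argument does not apply to two walls, because the interaction of poles on opposite walls is concave in the heights. We use instead the signed variables $w_j$, in which the two walls join to form the diameter $(-1,1)$ of the unit disc. In these variables the Hessian of the energy is a sum of squares plus a Gram matrix of Szeg\H{o} kernels, provided $2N-1<1/\nu$. This gives existence, uniqueness, and a spectral gap for the motions of the poles.

To control all other perturbations $v$, we multiply them by $e^{\psi}$, which is a trigonometric polynomial of degree $N$. On the Fourier modes of $e^\psi v$ of order larger than $N$, the linearized operator is triangular. Hence its remaining eigenvalues can be read off from the diagonal. They are negative if $1/\nu<2N+1$. The two conditions on $N$ together give $N=n$.

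\smallskip
\noindent{\em Outline of the proofs.}
Section \ref{sec:prelim} contains the pole equations and the facts on parabolic equations that we need. The energy is studied in Section \ref{sec:energy} and the linearized operator in Section \ref{sec:spectrum}. The two theorems are deduced in Section \ref{sec:proofs}, and the Addendum in Section \ref{sec:more}.

\smallskip
\noindent{\em Related work.}
Locating equilibria as minima of a logarithmic energy, one for each distribution of the charges among given intervals, is the method of Stieltjes (see \cite[Sections 6.7--6.8]{Sz}). For monocoalescent flames, explicit eigenvalues associated with additional poles arriving from infinity were found in \cite{VM}. The factor $e^\psi$ is the Cole-Hopf transform, and its use on positive frequencies resembles Tao's gauge transform for the Benjamin-Ono equation \cite{Tao}. In fact the functions $-|D|\psi_w$ are the finite gap potentials of that equation, at which a gauge factor makes all but finitely many eigenfunctions of the Lax operator explicit \cite{GK}. The principle that a potential with one-sided Fourier spectrum does not move the spectrum is familiar from the work of Gasymov \cite{Gas}.

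\smallskip
\noindent{\em Notation.}
We write $z=e^{ix}$, $\widehat f(k)$ for the Fourier coefficients of $f$, and $\langle f\rangle=\widehat f(0)$ for its mean. The norm of $H^s(\T)$ is $\|\cdot\|_s$, and $H^s_{e,0}$ denotes the subspace of even functions of mean zero. Function spaces are complexified when we speak of spectra. We set
\[
\DD_N:=\big\{w\in\C^N\,\big|\,|w_j|<1,\ w_j\ne w_k\ \text{ for } j\ne k\big\},\qquad
\kappa\equiv\kappa_N:=\frac1\nu-2N+1 ,
\]
as well as $W:={\rm diag}(w_1,\dots,w_N)$ and $p_r:=\sum_jw_j^r$. Differentials on $\C^N$ are understood as real linear maps. A sum $\sum_{j,k}$ includes the terms with $j=k$.

\section{Preliminaries}\label{sec:prelim}

We begin with the pole decomposition of \cite{LC,TFH}. Since the form of the equations in the variables $w_j$ matters for us, we include the computation. For $w\in\DD_N$ define
\begin{equation}\label{eq:X}
X_j(w):=\nu\Big(\kappa w_j+2\sum_{k\ne j}\frac{w_j^2}{w_j-w_k}-2\sum_{k}\frac{w_j^2\,\overline{w_k}}{1-w_j\overline{w_k}}\Big),\qquad 1\le j\le N,
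\end{equation}
and
\[
c(w):=2\nu\sum_{j,k}c_{jk},\qquad c_{jk}:=\frac{w_j\overline{w_k}}{1-w_j\overline{w_k}} .
\]
The differential of $w\mapsto\psi_w$ is
\[
d_w\psi[\eta]=-2\re\sum_j\frac{\eta_jz}{1-w_jz},\qquad\eta\in\C^N .
\]
Its values have mean zero. It is injective, because the functions $z/(1-w_jz)$ are linearly independent and contain only positive frequencies.

\begin{Lem}\label{lem:poles}
For any $w\in\DD_N$,
\begin{equation}\label{eq:poles}
F(\psi_w)=c(w)+d_w\psi[X(w)] .
\end{equation}
Consequently, any solution of $\dot w=X(w)$ in $\DD_N$ yields the solution $\psi_{w(t)}+\int_0^tc(w(\tau))\,d\tau$ of \eqref{eq:MS}, and $\psi_w$ is a steady flame if and only if $X(w)=0$. If $X(w)=0$ and no $w_j$ vanishes, the speed is $V=N(1-\nu N)$.
\end{Lem}

\begin{proof}
By continuity it is enough to prove \eqref{eq:poles} when no $w_j$ vanishes. Let $a_j:=w_jz/(1-w_jz)$ and $A:=\sum_ja_j$. Then $Da_j=a_j+a_j^2$, and
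\[
|D|\psi_w=-2\re A,\qquad
\partial_x^2\psi_w=2\re\sum_j(a_j+a_j^2),\qquad
(\partial_x\psi_w)^2=2|A|^2-2\re A^2 .
\]
On the unit circle one has the partial fraction identities
\[
a_ja_k=\frac{w_ka_j-w_ja_k}{w_j-w_k}\quad(j\ne k),\qquad\qquad
a_j\overline{a_k}=c_{jk}\,(1+a_j+\overline{a_k}) .
\]
When these are inserted in $F(\psi_w)$, the terms $a_j^2$ cancel. What remains is $c(w)+2\re\sum_jm_ja_j$ with
\[
m_j=\nu-1-2\nu\sum_{k\ne j}\frac{w_k}{w_j-w_k}+2\nu\sum_kc_{jk} .
\]
Since $\frac{w_k}{w_j-w_k}=\frac{w_j}{w_j-w_k}-1$ and $\nu(2N-1)-1=-\nu\kappa$, we have $m_j=-X_j(w)/w_j$. This is \eqref{eq:poles}. The next two claims follow from it and from the properties of $d_w\psi$. Finally,
\[
\sum_j\frac{X_j(w)}{w_j}=\nu\kappa N+\nu N(N-1)-c(w)=N(1-\nu N)-c(w),
\]
which gives the speed.
\end{proof}

All our instability statements will be obtained from the following consequence.

\begin{Coro}\label{coro:unstable}
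Let $w(t)$, $t\le0$, be a nonconstant solution of $\dot w=X(w)$ which tends to $w^*\in\DD_N$ as $t\to-\infty$. Then $\psi_{w^*}$ is a steady flame which is unstable on $\T$. If $w(t)$ is real, it is unstable in the channel.
\end{Coro}

\begin{proof}
We have $X(w^*)=0$ and $X(w(0))\ne0$. Thus $\psi_{w(0)}$ is not steady, so it has positive distance from the closed set $\{\psi_{w^*}(\cdot+\theta)+c\}$. Up to a constant, it is reached at time $T$ from the data $\psi_{w(-T)}$, and these data tend to $\psi_{w^*}$ as $T\to\infty$. For real $w$ the function $\psi_w$ is even.
\end{proof}

Next we recall the principle of linearized stability \cite[Theorem 5.1.1]{Hen}. Let $\mathcal A$ be a sectorial operator on a Banach space $Y$, and let $Y^\alpha$, $0\le\alpha<1$, be one of its fractional power spaces. Let $\mathcal B:Y^\alpha\to Y$ be bounded and linear, and let $g:Y^\alpha\to Y$ be locally Lipschitz with $\|g(v)\|_Y=o(\|v\|_{Y^\alpha})$ as $v\to0$. Suppose that the spectrum of $\mathcal B-\mathcal A$ lies in $\{\re\lambda<-\beta\}$ for some $\beta>0$. Then the solutions of $\dot v+\mathcal Av=\mathcal Bv+g(v)$ with small data exist for all $t\ge0$ and satisfy $\|v(t)\|_{Y^\alpha}\le Ce^{-\beta t}\|v(0)\|_{Y^\alpha}$.

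For an even steady flame $\psi$, the linearization of $F$ is
\[
\LL v:=\nu\,\partial_x^2v+2\nu\,\partial_x\psi\,\partial_xv+|D|v .
\]
It annihilates constants. The operator which it induces on even functions modulo constants is identified with $\LL_0v:=\LL v-\langle\LL v\rangle$, acting on $H^s_{e,0}$ with domain $H^{s+2}_{e,0}$. As a first order perturbation of $\nu\partial_x^2$, the operator $\LL_0$ has compact resolvent. Its generalized eigenfunctions are smooth, so its spectrum does not depend on $s$.

\begin{Lem}\label{lem:nonlinear}
Let $\psi$ be an even steady flame and $\beta>0$. If the spectrum of $\LL_0$ lies in $\{\re\lambda<-\beta\}$, then $\psi$ is exponentially stable in the channel with rate $\beta$, and its basin is open.
\end{Lem}

\begin{proof}
Write $\varphi=\psi+v+\langle\varphi\rangle$. Then \eqref{eq:MS} is equivalent to
\[
\partial_tv=\LL_0v+g(v),\qquad \frac{d}{dt}\langle\varphi\rangle=\nu\big\langle(\partial_x\psi+\partial_xv)^2\big\rangle ,
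\]
where $g(v):=\nu(\partial_xv)^2-\nu\langle(\partial_xv)^2\rangle$. Take $Y=H^{-3/4}_{e,0}$, $\mathcal A=-\nu\partial_x^2$, and $\alpha=7/8$, so that $Y^\alpha=H^1_{e,0}$. Since $L^1(\T)$ embeds into $H^{-3/4}(\T)$, $g$ is a bounded quadratic map $Y^\alpha\to Y$. The result just quoted gives $\|v(t)\|_1\le Ce^{-\beta t}\|v(0)\|_1$ for small data. As $V=\nu\langle(\partial_x\psi)^2\rangle$, it follows that
\[
\Big|\frac d{dt}\langle\varphi\rangle-V\Big|\le C'e^{-\beta t}\|v(0)\|_1 ,
\]
and \eqref{eq:stable} is obtained by integration. In the same functional setting, solutions exist locally, are unique, and depend continuously on their data on compact time intervals \cite[Sections 3.3--3.4]{Hen}. The basin contains a neighborhood of $\psi$ and is invariant under the addition of constants. Hence it is open.
\end{proof}

\section{Convexity of the energy}\label{sec:energy}

For $w\in\CC_{l,m}$ and $N=l+m\ge1$ define
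\begin{equation}\label{eq:U}
U(w):=U_0(w)-\kappa\sum_j\log|w_j| ,
\end{equation}
where
\[
U_0(w):=-2\sum_{j<k}\log|w_j-w_k|-\sum_{j,k}\log(1-w_jw_k) .
\]
The function $U_0$ does not depend on $\nu$ and is smooth on the larger convex set
\[
\mathcal O_N:=\{w\in\R^N\,|\,1>w_1>\dots>w_N>-1\}.
\]
The vector field $X$ is tangent to $\R^N$, and a comparison with \eqref{eq:X} shows that
\begin{equation}\label{eq:gradient}
X(w)=-\nu\,W^2\,\nabla U(w),\qquad\forall\,w\in\CC_{l,m}.
\end{equation}
A point $w\in\CC_{l,m}$ is determined by the poles of $\partial_x\psi_w$. Hence wall flames of type $(l,m)$ correspond bijectively to the critical points of $U$ in $\CC_{l,m}$.

\begin{Lem}\label{lem:convex}
The Hessian $U_0''(w)$ is positive definite for any $w\in\mathcal O_N$. Consequently, for any $w\in\CC_{l,m}$, all eigenvalues of the symmetric matrix $WU''(w)W$ are larger than $\kappa$.
\end{Lem}

\begin{proof}
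For $\eta\in\R^N$, the second derivative of $t\mapsto U_0(w+t\eta)$ at $t=0$ equals
\[
2\sum_{j<k}\frac{(\eta_j-\eta_k)^2}{(w_j-w_k)^2}
+\sum_{j,k}\frac{(w_k\eta_j+w_j\eta_k)^2}{(1-w_jw_k)^2}
+2\sum_{j,k}\frac{\eta_j\eta_k}{1-w_jw_k} .
\]
The first two sums are nonnegative. Expanding the last one in a geometric series gives
\[
\sum_{j,k}\frac{\eta_j\eta_k}{1-w_jw_k}=\sum_{r\ge0}\Big(\sum_j\eta_jw_j^r\Big)^2 .
\]
This is positive for $\eta\ne0$, because the Vandermonde matrix of $w$ is invertible. The second claim follows from $WU''W=WU_0''W+\kappa\,{\rm Id}$.
\end{proof}

\begin{Prop}\label{prop:existence}
Assume that $N=l+m\ge1$ and $2N-1<1/\nu$. Then $U$ has exactly one critical point $w^{l,m}$ in $\CC_{l,m}$. Any solution of $\dot w=X(w)$ which starts in $\CC_{l,m}$ stays there for all $t\ge0$ and converges to $w^{l,m}$.
\end{Prop}

\begin{proof}
Here $\kappa>0$. Each of the logarithmic terms of $U$ is then bounded from below on the bounded convex set $\CC_{l,m}$. At a boundary point, two coordinates coincide or one of them belongs to $\{0,\pm1\}$, so at least one term tends to $+\infty$ there. The sublevel sets of $U$ are therefore compact, and $U$ attains its minimum. By Lemma \ref{lem:convex}, $U$ is strictly convex, so the minimizer is its only critical point.

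Along a solution, \eqref{eq:gradient} gives $\frac d{dt}U=-\nu|W\nabla U|^2$. Thus the solution remains in a compact subset of $\CC_{l,m}$. By LaSalle's invariance principle its limit points are critical points of $U$.
\end{proof}

\section{Spectrum of the linearized operator}\label{sec:spectrum}

In this section $\psi=\psi_w$ is an arbitrary wall flame, $N=l+m\ge0$, and no condition is imposed on the sign of $\kappa$. By Lemma \ref{lem:poles} the speed is $V=N(1-\nu N)$. Set
\begin{equation}\label{eq:mu}
\mu_k:=k-\nu k^2-V=(k-N)\big(1-\nu(k+N)\big).
\end{equation}

\begin{Prop}\label{prop:spectrum}
The spectrum of $\LL_0$, listed with algebraic multiplicities, consists of the $N$ eigenvalues of the symmetric matrix $-\nu\,WU''(w)W$ and of the numbers $\mu_k$, $k>N$. In particular it is real.
\end{Prop}

The proof uses two lemmas. Note that
\[
P:=e^{\psi}=\prod_{j=1}^N(1-2w_j\cos x+w_j^2)
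\]
is a positive even trigonometric polynomial of degree $N$, and that $\sum_{r\ge1}|p_r|<\infty$.

\begin{Lem}\label{lem:triangular}
Let $v$ be smooth and $f:=Pv$. Then for any $k\ge N$,
\begin{equation}\label{eq:triangular}
\widehat{P\LL v}\,(k)=\mu_k\widehat f(k)-2\sum_{r\ge1}p_r\widehat f(k+r).
\end{equation}
\end{Lem}

\begin{proof}
The equation $F(\psi)=V$ can be written as $\nu\,\partial_x^2P=(V-|D|\psi)P$. Therefore
\[
P\LL v=\nu\,\partial_x^2f-\nu(\partial_x^2P)v+P|D|v=\nu\,\partial_x^2f+(|D|\psi-V)f+P|D|v .
\]
Using $P\,Dv=Df-(D\psi)f$, we obtain
\[
P\LL v=\big(\nu\partial_x^2+D-V\big)f+\big((|D|-D)\psi\big)f+P\,(|D|-D)v .
\]
The function $(|D|-D)v$ contains only frequencies $\le-1$. Hence the last term contains only frequencies $\le N-1$. By \eqref{eq:psi_w}, $(|D|-D)\psi=-2\sum_{r\ge1}p_rz^{-r}$, and \eqref{eq:triangular} follows.
\end{proof}

For $K\ge N$, let $E_K$ be the space of functions $f/P$ where $f$ is an even trigonometric polynomial of degree at most $K$. It has dimension $K+1$ and contains the constants. Since $\LL$ preserves evenness, Lemma \ref{lem:triangular} shows that each $E_K$ is invariant under $\LL$. It also shows that for $K>N$, $\LL$ acts on the line $E_K/E_{K-1}$ as multiplication by $\mu_K$. Let $E:=\bigcup_{K\ge N}E_K$.

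\begin{Lem}\label{lem:finite}
Let $\lambda\in\C$ and let $v$ be smooth and even. If $(\LL-\lambda)v\in E$, then $v\in E$.
\end{Lem}

\begin{proof}
Let $f=Pv$. Since $\mu_k\to-\infty$, we can choose $K\ge N$ so that $(\LL-\lambda)v\in E_K$ and
\[
|\mu_k-\lambda|>4\sum_{r\ge1}|p_r|,\qquad\forall\,k>K .
\]
For $k>K$, \eqref{eq:triangular} reads $(\mu_k-\lambda)\widehat f(k)=2\sum_{r\ge1}p_r\widehat f(k+r)$. It follows that
\[
\sum_{k>K}|\widehat f(k)|\le\frac12\sum_{k>K}|\widehat f(k)| .
\]
The sum is finite, so it vanishes. As $f$ is even, $v\in E_K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spectrum}]
The spectrum of $\LL_0$ consists of eigenvalues with finite dimensional generalized eigenspaces. If $(\LL_0-\lambda)^qv=0$, then $(\LL-\lambda)^qv$ is a constant and thus belongs to $E$. Applying Lemma \ref{lem:finite} $q$ times, we find that $v\in E$. So each generalized eigenspace lies in $E_K$ for all sufficiently large $K$, and it suffices to compute the eigenvalues of $\LL$ on $E_K/\C$. In view of the invariant flag $E_N\subset E_{N+1}\subset\dots\subset E_K$, these are $\mu_{N+1},\dots,\mu_K$ together with the eigenvalues on $E_N/\C$.

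For $\eta\in\R^N$, the function $d_w\psi[\eta]=P^{-1}\sum_j\eta_j\partial_{w_j}P$ belongs to $E_N$. Since $d_w\psi$ is injective and has values of mean zero, these functions span $E_N/\C$. Differentiate \eqref{eq:poles} in the direction $\eta$. As $X(w)=0$ and $\nabla U(w)=0$, formula \eqref{eq:gradient} yields
\[
\LL\,d_w\psi[\eta]=d_wc[\eta]+d_w\psi\big[-\nu W^2U''(w)\eta\big].
\]
Thus $\LL$ acts on $E_N/\C$ by the matrix $-\nu W^2U''(w)$, which is similar to $-\nu WU''(w)W$.
\end{proof}

\section{Proof of Theorem \ref{th:main} and Theorem \ref{th:unstable}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $N=n$. By \eqref{eq:n}, Proposition \ref{prop:existence} applies and gives existence and uniqueness. The speed is given by Lemma \ref{lem:poles}.

By Lemma \ref{lem:convex}, the eigenvalues of $-\nu WU''W$ are smaller than
\[
-\nu\kappa_n=-\big(1-(2n-1)\nu\big).
\]
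For $k\ge n+1$ we have $k-n\ge1$ and $1-\nu(k+n)\le1-(2n+1)\nu<0$. Hence by \eqref{eq:mu},
\[
\mu_k\le-\big((2n+1)\nu-1\big).
\]
By Proposition \ref{prop:spectrum}, the spectrum of $\LL_0$ is thus contained in $(-\infty,-\beta_0]$. Lemma \ref{lem:nonlinear} gives exponential stability with any rate $0<\beta<\beta_0$, and it shows that the basin is open. By Lemma \ref{lem:poles} and Proposition \ref{prop:existence}, the basin contains $\psi_w$ for every $w\in\CC_{l,n-l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unstable}(i)]
Since $N+1\le n$, both $\kappa_N$ and $\kappa_{N+1}=\kappa_N-2$ are positive. Existence and uniqueness are trivial for $N=0$ and follow from Proposition \ref{prop:existence} for $N\ge1$. By Lemma \ref{lem:convex} and Proposition \ref{prop:spectrum}, the positive eigenvalues are the $\mu_k$ with $N<k<1/\nu-N$. There are $\lceil1/\nu\rceil-2N-1$ of them.

To construct the heteroclinic solutions, consider the vector field \eqref{eq:X} with $N+1$ components on $\DD_{N+1}\cap\R^{N+1}$. It is smooth across the hyperplane $\{w_{N+1}=0\}$ and tangent to it. Because $\kappa_{N+1}+2=\kappa_N$, its restriction to this hyperplane is the vector field with $N$ components. Hence $w^*:=(w^{l,m},0)$ is an equilibrium, where $w^*=0$ if $N=0$. The eigenvalues of the linearization at $w^*$ along the hyperplane are negative by \eqref{eq:gradient} and Lemma \ref{lem:convex}. The remaining eigenvalue is $\nu\kappa_{N+1}>0$, since
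\[
X_{N+1}(w)=\nu\kappa_{N+1}w_{N+1}+O(w_{N+1}^2).
\]
Therefore $w^*$ has a one dimensional unstable manifold, which is transverse to the hyperplane. After reordering the coordinates, one of its branches starts in $\CC_{l+1,m}$ and the other in $\CC_{l,m+1}$. By Proposition \ref{prop:existence} they converge, as $t\to+\infty$, to $w^{l+1,m}$ and $w^{l,m+1}$ respectively. Since $\psi_{w^*}$ is the wall flame of type $(l,m)$, Lemma \ref{lem:poles} provides the heteroclinic solutions. Corollary \ref{coro:unstable} gives the instability in the channel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unstable}(ii)]
Let $w\in\CC_{l,m}$ with $l,m\ge1$ and $X(w)=0$. In a complex neighborhood of $w$ we have $X_j=-\nu w_j^2G_j$, where
\[
G_j(w):=-\frac{\kappa}{w_j}-2\sum_{k\ne j}\frac1{w_j-w_k}+2\sum_k\frac{\overline{w_k}}{1-w_j\overline{w_k}} .
\]
Differentiating at the real point $w$ in an imaginary direction $i\zeta$, $\zeta\in\R^N$, one finds
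\[
d_wX[i\zeta]=-i\nu W^2S\zeta ,
\]
where $S$ is a real symmetric matrix with off-diagonal entries
\[
S_{jk}=-\frac2{(w_j-w_k)^2}-\frac2{(1-w_jw_k)^2}<0,\qquad j\ne k .
\]
Since $X(e^{i\theta}w)=e^{i\theta}X(w)=0$ for all $\theta\in\R$, we have $Sw=0$. So the rows of $WSW$ sum to zero, and for any $\xi\in\R^N$,
\[
\xi\cdot WSW\xi=\sum_{j<k}|S_{jk}|\,w_jw_k\,(\xi_j-\xi_k)^2 .
\]
Choose $\xi_j$ to be the sign of $w_j$. Then only the pairs with $w_jw_k<0$ contribute, and there is at least one such pair. Hence the sum is negative. It follows that $-\nu WSW$ has a positive eigenvalue, and so does $d_wX$. By the unstable manifold theorem there is a nonconstant solution of $\dot w=X(w)$ which tends to the given equilibrium as $t\to-\infty$. Corollary \ref{coro:unstable} completes the proof.
\end{proof}

\section{Wall flames with more than $n$ pairs of poles}\label{sec:more}

It remains to prove the Addendum to Theorem \ref{th:main}. Item (a) is a consequence of the following lemma, since $\kappa_N>-1$ means $2N-2<1/\nu$.

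\begin{Lem}\label{lem:bound}
If there is a wall flame with $N=l+m\ge1$, then $\kappa_N>-1$.
\end{Lem}

\begin{proof}
Let $w\in\CC_{l,m}$ be a critical point of $U$. Multiply the equations $\partial_{w_j}U=0$ by $1$, by $w_j^2$, and by $1/w_j$, and sum over $j$. This gives
\begin{align}
\kappa\,p_{-1}&=2\sum_{j,k}\frac{w_j}{1-w_jw_k},\label{eq:sum1}\\
(\kappa+2N-2)\,p_1&=2\sum_{j,k}\frac{w_j^2w_k}{1-w_jw_k},\label{eq:sum2}\\
(\kappa+1)\,p_{-2}&=p_{-1}^2+2p_1p_{-1}+2\sum_{j,k}\frac{w_k^2}{1-w_jw_k}.\label{eq:sum3}
\end{align}
The difference of \eqref{eq:sum1} and \eqref{eq:sum2} is $\kappa\,p_{-1}=(\kappa+4N-2)\,p_1$. Therefore
\[
p_{-1}^2+2p_1p_{-1}=\frac{3\kappa+4N-2}{\kappa+4N-2}\,p_{-1}^2=\frac{3/\nu-2N+1}{1/\nu+2N-1}\,p_{-1}^2 .
\]
The speed $N(1-\nu N)=\nu\langle(\partial_x\psi_w)^2\rangle$ is positive, so $N<1/\nu$ and the last expression is nonnegative. The right hand side of \eqref{eq:sum3} is thus positive. As $p_{-2}>0$, we conclude that $\kappa+1>0$.
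\end{proof}

\begin{proof}[Proof of item (b) of the Addendum]
Let $N=n+1$, which is even. The function $U_0$ is strictly convex on $\mathcal O_N$ by Lemma \ref{lem:convex}, and it tends to $+\infty$ at the boundary. So it has a unique minimizer $w^0$. Since $U_0$ is invariant under $(w_j)_j\mapsto(-w_{N+1-j})_j$, one has $w^0_j=-w^0_{N+1-j}$ for all $j$. The coordinates of $w^0$ are distinct and $N$ is even. Hence none of them vanishes, and $w^0\in\CC_{N/2,N/2}$.

Near $w^0$, the function $U$ in \eqref{eq:U} depends smoothly on $w$ and $\kappa$, and it equals $U_0$ for $\kappa=0$. By the implicit function theorem there is $0<\varepsilon_n<1$ so that for $|\kappa|<\varepsilon_n$, $U$ has a critical point in $\CC_{N/2,N/2}$ with positive definite Hessian. As $\kappa=1/\nu-(2n+1)$, this produces a wall flame whenever $2n+1-\varepsilon_n<1/\nu<2n+1$.

For this flame the eigenvalues of $-\nu WU''W$ are negative. So are the $\mu_k$ with $k>N$, because $k+N\ge2n+3>1/\nu$, and they tend to $-\infty$. By Proposition \ref{prop:spectrum} and Lemma \ref{lem:nonlinear}, the flame is exponentially stable in the channel. Finally, its speed satisfies
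\[
(n+1)\big(1-\nu(n+1)\big)-n(1-\nu n)=1-(2n+1)\nu<0 . \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Den1} B. Denet, {\em Stationary solutions and Neumann boundary conditions in the Sivashinsky equation}, Phys. Rev. E 74 (2006), 036303; arXiv:physics/0604120.

\bibitem{Den2} B. Denet, {\em Sivashinsky equation in a rectangular domain}, Phys. Rev. E 75 (2007), 046310; arXiv:physics/0702099.

\bibitem{Gas} M. G. Gasymov, {\em Spectral analysis of a class of second-order non-self-adjoint differential operators}, Funct. Anal. Appl. 14 (1980), 11--15.

\bibitem{GK} P. G\'erard, T. Kappeler, {\em On the integrability of the Benjamin-Ono equation on the torus}, Comm. Pure Appl. Math. 74 (2021), 1685--1747.

\bibitem{GM} L. F. Guidi, D. H. U. Marchetti, {\em Rakib-Sivashinsky and Michelson-Sivashinsky equations for upward propagating flames: a comparison analysis}, arXiv:math/0203089.

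\bibitem{Hen} D. Henry, {\em Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{JD} G. Joulin, B. Denet, {\em Sivashinsky equation for corrugated flames in the large-wrinkle limit}, Phys. Rev. E 78 (2008), 016315; arXiv:0806.4338.

\bibitem{LC} Y. C. Lee, H. H. Chen, {\em Nonlinear dynamical models of plasma turbulence}, Phys. Scripta T2 (1982), 41--47.

\bibitem{Siv} G. I. Sivashinsky, {\em Nonlinear analysis of hydrodynamic instability in laminar flames. I. Derivation of basic equations}, Acta Astronautica 4 (1977), 1177--1206.

\bibitem{Sz} G. Szeg\H{o}, {\em Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.

\bibitem{Tao} T. Tao, {\em Global well-posedness of the Benjamin-Ono equation in $H^1(\R)$}, J. Hyperbolic Differ. Equ. 1 (2004), 27--49.

\bibitem{TFH} O. Thual, U. Frisch, M. H\'enon, {\em Application of pole decomposition to an equation governing the dynamics of wrinkled flame fronts}, J. Physique 46 (1985), 1485--1494.

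\bibitem{VM} D. Vaynblat, M. Matalon, {\em Stability of pole solutions for planar propagating flames, I and II}, SIAM J. Appl. Math. 60 (2000), 679--702 and 703--728.

\end{thebibliography}

\end{document}
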